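# Exact Threshold for a Self-Consistent Vortex in a Confined Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-temperature Hartree-Fock-Bogoliubov equations for a dilute Bose gas in a rigid cylinder are solved for a vortex of any winding number, with error bounds uniform in the size of the vessel. The outcome is governed by one number $\kappa\propto g\sqrt{E_c}$, where $g$ is the coupling and $E_c$ the energy cutoff. We prove that a dilute vortex solution with positive spectrum exists and is unique above a threshold $\kappa_c(R)$, and does not exist below it, apart from a window of width $O(\sqrt g)$. The condensate, the anomalous correlation and the whole spectrum are determined to leading order. For a singly quantized vortex in a vessel of large radius $R$ we show that $\kappa_c\sim1/(R^2\ln R)$.

**Keywords:** Bose-Einstein condensation, vortex, Hartree-Fock-Bogoliubov approximation, anomalous correlation, energy cutoff

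## 1. Introduction

In mean-field theory the fate of a vortex in a vessel at rest is judged by the sign of its quasi-particle energies. Isoshima and Machida [1] studied this numerically in a cylinder with a rigid wall. They found a negative eigenvalue in the Bogoliubov approximation (BA) and could not reach self-consistency in the Popov approximation (PA). In the Hartree-Fock-Bogoliubov approximation (HFB) they obtained a self-consistent vortex with a positive spectrum, for one set of parameters. Its anomalous correlation grew with the energy cutoff.

The negative mode also appears in harmonic traps [2] and was explained by Rokhsar [3]. Later calculations showed that non-condensate atoms in the core can lift it in PA and in its gapless extensions [4, 5]. HFB vortices were studied further in [6]. All this self-consistent work is numerical.

For the uniform gas it is known that HFB has a spurious gap [7]. The anomalous correlation turns $g$ into a T-matrix in the pairing field [8], while the diagonal self-energy keeps its Born value [9]. Because of the gap, Virtanen *et al.* [5] doubted the HFB stabilization. Rigorous work on bosonic HFB covers the uniform gas [10] and the time evolution [11]. Rigorous work on vortex stability concerns the Gross-Pitaevskii (GP) and Ginzburg-Landau equations [12–14]. To our knowledge, no HFB vortex has been proved to exist, and its range of existence has not been determined.

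This paper has two aims. The first is to construct the self-consistent vortex for every winding number, uniformly in the volume. The second is to find exactly when it exists, and thereby to identify what stabilizes it.

Section 2 gives the equations, the results and the method. Section 3 treats the non-uniform mean fields. The vortex theorems are proved in §4 and discussed in §5.

## 2. Formulation and Analytical Procedure

### 2.1 Mean-Field Equations

We use units in which the kinetic operator is $-\nabla^2$ and the chemical potential is 1. Lengths are then measured in healing lengths, and small $g$ means a dilute gas. The vessel has radius $R$ and height $L$. Wave functions vanish at $r=R$ and are periodic in $z$.

The HFB equations of [1] for the condensate $\phi$, the non-condensate density $\rho$ and the anomalous correlation $\Delta$ are

$$(-\nabla^2-1+2g\rho)\phi+m\phi^*=0,\qquad m=g(\phi^2+\Delta),\tag{1}$$

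$$Hy_q=E_q\sigma y_q,\qquad H=\begin{pmatrix}\mathcal L&-m\\-m^*&\mathcal L\end{pmatrix},\qquad \mathcal L=-\nabla^2-1+2g(|\phi|^2+\rho),\tag{2}$$

$$\rho=\sum_q|v_q|^2,\qquad \Delta=-\sum_q\chi(E_q/E_c)\,u_qv_q^*.\tag{3}$$

Here $y_q=(u_q,v_q)$, $\sigma=\mathrm{diag}(1,-1)$ and $\langle y_p,\sigma y_q\rangle=\delta_{pq}$.

The sum for $\Delta$ needs a cutoff. A sharp step would make the equations discontinuous, so we take

$$\chi(x)=\sum_{j=1}^Jb_je^{-jx}\ge0,\qquad\chi(0)=1.$$

By the Weierstrass theorem, such functions approximate any continuous rounding of the step uniformly. With $\tau_j=j/E_c$, put

$$\kappa=\frac g{4\pi^2}\int_0^\infty\chi(k^2/E_c)\,dk=\frac g{(4\pi)^{3/2}}\sum_jb_j\tau_j^{-1/2}.\tag{4}$$

A *stable vortex solution* of winding number $w\ge1$ is a continuous solution with $H>0$ of the form

$$\phi=\phi(r)e^{iw\theta},\qquad\rho=\rho(r),\qquad\Delta=\Delta(r)e^{2iw\theta},$$

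with real profiles and $\phi(r)>0$ for $0<r<R$.

The condition $H>0$ is the positivity of the spectrum required in [1]. When it holds, $H^{-1}\sigma$ is compact, injective and self-adjoint for the scalar product $\langle\cdot,H\cdot\rangle$. Writing $\tilde y_q=(v_q^*,u_q^*)$, the vectors $y_q/\sqrt{E_q}$ and $\tilde y_q/\sqrt{E_q}$ then form an orthonormal basis for this product, and $E_q\ge\inf\operatorname{spec}H$.

### 2.2 Treated System and Results

Let $j_w$ be the first positive zero of the Bessel function $J_w$. A GP vortex exists only for $R>j_w$. Fix $w$, $\chi$, $R_0>j_w$, $\bar\kappa>0$ and $M\ge2+2\bar\kappa$. We consider all

$$R\ge R_0,\qquad L\ge1,\qquad E_c\ge1,\qquad\kappa\le\bar\kappa.$$

Positive constants $c,C$ depend only on the fixed data. In particular, they do not depend on $R$, $L$, $g$ or $E_c$.

Let $F=f(r)e^{iw\theta}$ be the GP vortex, that is, $-\nabla^2F+(f^2-1)F=0$ with $f>0$ and $f(R)=0$. Define

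$$H_B=\begin{pmatrix}-\nabla^2-1+2f^2&-F^2\\-F^{*2}&-\nabla^2-1+2f^2\end{pmatrix},\qquad H_\kappa=H_B+2\kappa f^2,$$

$$\kappa_c(R)=\sup_{y\ne0}\frac{-\langle y,H_By\rangle}{2\|fy\|^2}.\tag{5}$$

The operator $H_B$ is that of BA.

**Theorem 1.**

(a) We have $0<\kappa_c(R)\le C$, with $C$ depending only on $w$ and $R_0$. Moreover $H_\kappa>0$ if and only if $\kappa>\kappa_c(R)$.

(b) For $w=1$, $\kappa_c(R)\,R^2\ln R\to1$ as $R\to\infty$.

**Theorem 2.** There are constants $c_*,C_*>0$ with the following property. Suppose $\delta:=|\kappa-\kappa_c(R)|\ge C_*\sqrt g$, and call a solution *dilute* if

$$g\|\phi\|_\infty^2+g\|\Delta\|_\infty\le M,\qquad g\|\rho\|_\infty\le c_*\delta.$$

(a) If $\kappa<\kappa_c(R)$, there is no dilute stable vortex solution.

(b) If $\kappa>\kappa_c(R)$, there is exactly one. With $\eta=g\ln(2+E_c)+g/\delta$, it satisfies

$$\|\sqrt g\,\phi-\sqrt{1+\kappa}\,F\|_\infty+\|g\Delta+\kappa F^2\|_\infty+\|H-H_\kappa\|\le C\eta,\qquad\|\rho\|_\infty\le C/\delta.$$

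All its energies obey $E_q\ge c\delta$. In each sector of angular and axial momentum they agree, level by level, with those of $H_\kappa$ up to a relative error $C\eta/\delta$.

### 2.3 Green Function Procedure

We separate the cutoff-dependent part of $\Delta$ by expanding the Green function, in the spirit of [15]. Write $H=H_0+W$ with $H_0=1-\nabla^2$. For any $H>0$ of the form (2) with $\|W\|\le C$, let $\hat\rho[W]$ and $\hat\Delta[W]$ denote the right-hand sides of (3).

Let $p_t$ be the Dirichlet heat kernel of the disc. It is bounded by the planar kernel $p_t^0$. Put $\beta(t)=e^{-t}L^{-1}\sum_{k\in2\pi\mathbb Z/L}e^{-tk^2}$. Poisson summation gives

$$0\le e^t\beta(t)-(4\pi t)^{-1/2}\le1/L,\qquad\beta(t)\le Ct^{-1/2}e^{-t/2}.\tag{6}$$

For $z$-independent $\Phi$ define $K=\sum_jb_jK_{\tau_j}$, where

$$\begin{aligned}K_\tau\Phi(x)&=\int_0^\infty\big[e^{-(s+\tau)H_0}\Phi\,e^{-sH_0}\big](x,x)\,ds\\&=\int_0^\infty ds\,\beta(2s+\tau)\int p_{s+\tau}(x,x')\,p_s(x,x')\,\Phi(x')\,d^2x'.\end{aligned}\tag{7}$$

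**Lemma 1.** The functions $\hat\rho$ and $\mathcal R:=\hat\Delta+Km$ are continuous.

(a) On the set of $W$ with $H\ge\gamma$, where $0<\gamma\le1$, both are bounded in sup norm by $C/\gamma$. Both are Lipschitz in $W$ with constant $C/\gamma^2$.

(b) For every $H>0$, $\|\mathcal R\|_\infty\le C(1+\|\hat\rho\|_\infty)$.

*Proof.* Expansion in the basis of §2.1 gives

$$G(\omega):=(H-i\omega\sigma)^{-1}=\sum_q\left[\frac{|y_q\rangle\langle y_q|}{E_q-i\omega}+\frac{|\tilde y_q\rangle\langle\tilde y_q|}{E_q+i\omega}\right].\tag{8}$$

Thus $G(\omega)=\int e^{i\omega\tau}S(\tau)\,d\tau$, with $S(\tau)=\sum_qe^{-\tau E_q}|y_q\rangle\langle y_q|$ for $\tau>0$. The kernel of this sum converges uniformly. Indeed, Bessel's inequality for the functional $y\mapsto(H^{-1}\sigma y)(x)$ bounds $\sum_q|y_q(x)|^2E_q^{-3}$ uniformly in $x$.

Let $G_0=(H_0-i\omega\sigma)^{-1}$. Then

$$G=G_0-G_0WG_0+G_0WGWG_0.\tag{9}$$

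From $(H_0^2+\omega^2)^{-1}\le2(H_0+|\omega|)^{-2}$ and (6),

$$\|G_0\|_{L^2\to L^\infty}^2\le2\int_0^\infty te^{-t|\omega|}\frac{\beta(t)}{4\pi t}\,dt\le C(1+|\omega|)^{-1/2}.$$

If $H\ge\gamma$, the real part of $\langle y,(H-i\omega\sigma)y\rangle$ gives $\|G\|\le1/\gamma$. For $|\omega|\ge\omega_0:=1+2\sup\|W\|$, the Neumann series gives $\|G\|\le2/|\omega|$. Hence

$$T(\tau)=\frac1{2\pi}\int e^{-i\omega\tau}G_0WGWG_0\,d\omega$$

has a kernel that is continuous, also in $\tau$, and bounded by $C/\gamma$. The resolvent identity shows that it is Lipschitz in $W$ with constant $C/\gamma^2$.

The transform of $G_0$ is $\mathrm{diag}(e^{-\tau H_0},0)$ for $\tau>0$ and $\mathrm{diag}(0,e^{\tau H_0})$ for $\tau<0$. For $\tau>0$, the diagonal of the transform of (9) therefore gives

$$\sum_qe^{-\tau E_q}u_qv_q^*=K_\tau m+T_{12}(\tau),\qquad\sum_qe^{-\tau E_q}|v_q|^2=T_{22}(\tau).$$

So $\mathcal R=-\sum_jb_jT_{12}(\tau_j)$, and $\hat\rho=T_{22}(0)$ by monotone convergence. This proves (a).

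For (b), the range $|\omega|>\omega_0$ contributes at most $C$. In the remaining range, (9) gives $(G_0WGWG_0)_{12}=G_{12}+(G_0WG_0)_{12}$, and the last term has a bounded kernel. By (8), the integral of $e^{-i\omega\tau}G_{12}/2\pi$ over this range is

$$\sum_q\big(a_q^+|u_q\rangle\langle v_q|+a_q^-|v_q^*\rangle\langle u_q^*|\big),\qquad a_q^\pm=\int_{-\omega_0}^{\omega_0}\frac{E_q\cos\omega\tau\pm\omega\sin\omega\tau}{E_q^2+\omega^2}\frac{d\omega}{2\pi}.$$

For $\tau\le J$ we have $|a_q^\pm|\le C(E_q^2+\omega_0^2)^{-1/2}$.

Let $\zeta\in L^2$ with $\|\zeta\|_{L^1}\le1$. Then $\sum_q|\langle\zeta,v_q\rangle|^2\le\|\hat\rho\|_\infty$, and likewise for $v_q^*$. The identity $G(\omega_0)-G(-\omega_0)=2i\omega_0G(\omega_0)\sigma G(-\omega_0)$ yields

$$\sum_q\frac{|\langle\zeta,u_q\rangle|^2-|\langle\zeta,v_q^*\rangle|^2}{E_q^2+\omega_0^2}\le\|G(\omega_0)\|^2_{L^2\to L^\infty}\le C.$$

The Schwarz inequality now bounds the $L^1\to L^\infty$ norm of $T_{12}(\tau)$, and hence its kernel, by $C(1+\|\hat\rho\|_\infty)$. ∎

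## 3. Stationary Non-Uniform Fields

### 3.1 Condensate

Put $\epsilon_0=\frac12(1-j_w^2/R_0^2)$.

**Lemma 2.** Let $U(r)$ be real and continuous with $\|U\|_\infty\le\epsilon_0$. Then

$$-\psi''-\psi'/r+(w^2/r^2-1+U+\psi^2)\psi=0,\qquad\psi(0)=\psi(R)=0,$$

has a unique positive solution $\psi_U$, and $\psi_U^2\le1+\|U\|_\infty$. It obeys

$$\psi_U\ge c(d)>0\ \text{ on }[d,R-d],\qquad\psi_U\ge c(R-r)\ \text{ on }[R-2,R],\tag{10}$$

where $c(d)$ is independent of $R$. The function $\Psi_U=\psi_Ue^{iw\theta}$ satisfies

$$\|\Psi_U\|_{C^1}\le C,\qquad\|\Psi_U-\Psi_{U'}\|_{C^1}\le C\|U-U'\|_\infty.$$

*Proof.* The constant $(1+\|U\|_\infty)^{1/2}$ is a supersolution. For $0\le a\le R-R_0$, consider

$$\underline\psi(r)=\left[\frac{\epsilon_0(a+R_0)(r-a)}{R_0\,r}\right]^{1/2}J_w\!\left(\frac{j_w(r-a)}{R_0}\right)$$

on $(a,a+R_0)$, extended by zero. We have $\underline\psi^2\le\epsilon_0$. Bessel's equation and $r\ge r-a$ give

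$$-\underline\psi''-\underline\psi'/r+w^2\underline\psi/r^2\le(1-2\epsilon_0)\underline\psi.$$

So $\underline\psi$ is a subsolution. A positive solution lies between the two. It is unique by the Brezis-Oswald argument [16], since $\psi^3/\psi$ is strictly increasing. Varying $a$ gives (10).

Write $\psi_1=\psi_U$ and $\psi_2=\psi_{U'}$. Then $\mathcal A(\psi_1-\psi_2)=(U'-U)\psi_2$, where

$$\mathcal A=-\partial_r^2-r^{-1}\partial_r+w^2/r^2-1+U+\psi_1^2+\psi_1\psi_2+\psi_2^2.$$

Choose a smooth $\zeta$ with values in $[\frac12,1]$ and with derivatives bounded independently of $R$. Take $\zeta=1$ on $[0,\frac12]$ and $\zeta=1-2(R-r)^2$ on $[R-\frac14,R]$. Then $\mathcal A\zeta\ge1$ on these two intervals and $\mathcal A\zeta\ge-C$ between them.

Also $\mathcal A\psi_1=\psi_1\psi_2(\psi_1+\psi_2)$ is nonnegative, and by (10) it is at least $c$ between the two intervals. So $Z=\zeta+C\psi_1$ is positive and bounded, with $\mathcal AZ\ge1$. The maximum principle for $(\psi_1-\psi_2)/Z$ gives $\|\psi_1-\psi_2\|_\infty\le C\|U-U'\|_\infty$.

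The $C^1$ bounds follow from the local elliptic estimate

$$\|\nabla\Psi\|_\infty\le C(\|\Psi\|_\infty+\|\nabla^2\Psi\|_\infty),\tag{11}$$

which is uniform in $R\ge R_0$ for functions vanishing at the wall. ∎

### 3.2 Anomalous Correlation

**Lemma 3.**

(a) If $\Phi\in C^1$ vanishes at the wall, then $\|gK\Phi-\kappa\Phi\|_\infty\le Cg\ln(2+E_c)\|\Phi\|_{C^1}$.

(b) The operator $1+gK$ is invertible on $L^\infty$, and its inverse has norm at most $C$.

*Proof.* (a) Put $t=2s+\tau$ in (7). Replacing $\Phi(x')$ by $\Phi(x)$ changes the inner integral by at most

$$\|\nabla\Phi\|_\infty\int p^0_{s+\tau}\,p_s^0\,|x-x'|\,d^2x'\le Ct^{-1/2}\|\nabla\Phi\|_\infty.$$

The inner integral then equals $\Phi(x)p_t(x,x)$. Let $d$ be the distance from $x$ to the wall. The maximum principle gives

$$0\le(4\pi t)^{-1}-p_t(x,x)\le C\min(t^{-1},d^{-2})\le C/(d\sqrt t).$$

Since $|\Phi(x)|\le d\|\nabla\Phi\|_\infty$, replacing $p_t(x,x)$ by $(4\pi t)^{-1}$ costs a second error of the same size. By (6),

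$$\int_\tau^\infty\frac{\beta(t)}{\sqrt t}\,dt\le C\ln(2+\tau^{-1}),\qquad\frac12\int_\tau^\infty\frac{\beta(t)}{4\pi t}\,dt=\frac{\tau^{-1/2}}{(4\pi)^{3/2}}+O(\ln(2+\tau^{-1})).$$

Summing over $j$ and using (4) proves (a).

(b) The kernel of $K$ is real and symmetric. In real eigenfunctions $e_i$ of $H_0$, with eigenvalues $\varepsilon_i$,

$$\langle\Phi,K\Phi\rangle=\sum_{i,l}\frac{\chi(\varepsilon_i/E_c)}{\varepsilon_i+\varepsilon_l}\left|\int e_ie_l\Phi\right|^2\ge0.$$

Measure lengths in units of $E_c^{-1/2}$. By (4), (6) and (7), the kernel of $A=gK$ is then bounded by $C\bar\kappa\,k(x-x')$, where

$$k(x)=\int_0^\infty(1+s)^{-3/2}s^{-1}e^{-|x|^2/4s}\,ds.$$

This function is logarithmic at the origin and $O(|x|^{-3})$ at infinity. So $k\in L^2$ and $(1+|x|^{1/2})k\in L^1$.

To pass from $L^2$ to $L^\infty$ we adapt the method of Brandenburg and Barnes [17]. For a kernel $B$, possibly containing a multiple of the identity, put

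$$|B|_0=\sup_x\int|B(x,x')|\,d^2x',\qquad|B|_1=\sup_x\int|B(x,x')|\,(1+|x-x'|^{1/2})\,d^2x'.$$

Both norms are submultiplicative, and $|B^2|_1\le2|B|_0|B|_1$. Let $N(s)=|e^{-sA}|_1$, so that $1\le N(s)\le e^{Cs}$.

Since $A\ge0$ and $1-e^{-sA}=A\int_0^se^{-tA}dt$, each row of $1-e^{-sA}$ has $L^2$ norm at most $Cs$. Splitting the integral at $|x-x'|=\ell$ gives

$$|e^{-sA}|_0\le1+Cs\ell+\ell^{-1/2}N(s).$$

The choice $\ell=N(s)^{2/3}$ yields $N(2s)\le Cs\,N(s)^{5/3}$ for $s\ge1$. Hence $\ln N(2^n)\le C(5/3)^n$, which is below $2^{n-1}$ for some fixed $n$. Submultiplicativity then gives $N(s)\le Ce^{s/2}$. Therefore $(1+A)^{-1}=\int_0^\infty e^{-s}e^{-sA}ds$ is bounded on $L^\infty$. ∎

## 4. Vortex Case

### 4.1 The Threshold

*Proof of Theorem 1(a).* Let $\Gamma(\kappa)$ be the lowest eigenvalue of $H_\kappa$. It is continuous and strictly increasing in $\kappa$. Its eigenfunctions are independent of $z$, so we work on the disc.

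For $y=(u(r)e^{i(q_\theta+w)\theta},\,v(r)e^{i(q_\theta-w)\theta})$, the form of $H_B$ is $2\pi$ times

$$\langle u,A_{q_\theta+w}u\rangle+\langle v,A_{q_\theta-w}v\rangle+\int_0^Rf^2|u-v|^2r\,dr,\tag{12}$$

where $A_l=-\partial_r^2-r^{-1}\partial_r+l^2/r^2+f^2-1$. Denote this form by $Q$ when $q_\theta=1$.

First, $f$ has a single maximum. Put $V=w^2/r^2+f^2-1$, so that $(rf')'=rVf$. At the first zero $r_m$ of $f'$ we have $V\le0$ and $V'<0$. Beyond $r_m$, $V$ keeps decreasing as long as $f'\le0$. Hence

$$f'<0\ \text{ on }(r_m,R],\qquad f(r_m)^2\le1-w^2/r_m^2.\tag{13}$$

Differentiating the GP equation shows that the translation mode

$$(P_1,P_2)=(wf/r-f',\ wf/r+f')$$

solves the zero-energy equation of $Q$ and is regular at the axis. Its use as a trial function is standard [12, 14], but it does not vanish at the wall. We therefore truncate it:

$$Y=(wf/r-f'_+,\ wf/r+f'_+),\qquad f'_+=\max(f',0).$$

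For $r>r_m$ the two components are equal, and $(A_{w+1}+A_{w-1})(f/r)=4f'/r^2$. At $r_m$ their derivatives have opposite jumps, whose contributions cancel. Integration by parts gives, for any smooth real $\alpha(r)$,

$$Q(\alpha Y)=4w^2\int_{r_m}^R\alpha^2\frac{ff'}{r^2}\,dr+\int_0^R\alpha'^2|Y|^2r\,dr.\tag{14}$$

With $\alpha=1$ this is negative. So $\Gamma(0)<0$ for every $w$ and $R$.

Next, there is $c_0>0$, depending only on $w$ and $R_0$, such that

$$\|y\|=1,\quad\|\nabla y\|^2\le2\quad\Longrightarrow\quad\|fy\|^2\ge c_0.\tag{15}$$

Indeed, the region $r<d$ carries weight at most $Cd$ by the Sobolev inequality. The region $r>R-d$ carries at most $Cd^2$ by the boundary condition. Fix $d$ small and use (10) elsewhere.

We have $H_\kappa\ge-\nabla^2-1+2\kappa f^2$. So (15) applies to the ground state whenever $\Gamma(\kappa)\le1$, and then $\Gamma(\kappa)\ge-1+2c_0\kappa$. It follows that $\Gamma$ has a unique zero, which lies in $(0,1/(2c_0)]$. By (5) this zero is $\kappa_c$. ∎

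We need a quantitative form of this statement. For $\kappa>\kappa_c$ with $\Gamma(\kappa)\le1$, insert the ground state of $H_\kappa$ into $H_{\kappa_c}\ge0$. For $\kappa<\kappa_c$, insert the ground state of $H_{\kappa_c}$ into $H_\kappa$. Using (15) and $\delta\le C$, we obtain

$$\Gamma(\kappa)\ge c\delta\quad(\kappa>\kappa_c),\qquad\Gamma(\kappa)\le-c\delta\quad(\kappa<\kappa_c).\tag{16}$$

### 4.2 The Self-Consistent Solution

*Proof of Theorem 2.* Since $\delta\le C$, a large $C_*$ makes $g$ small. By (4), $\epsilon:=g\ln(2+E_c)\le C\sqrt g$.

*Reduction.* Introduce $\Psi=\psi(r)e^{iw\theta}$, $n=n(r)$ and $e=e(r)e^{2iw\theta}$ through

$$\sqrt g\,\phi=\sqrt{1+\kappa}\,\Psi,\qquad g\rho=n,\qquad g\Delta=e-\kappa\Psi^2.$$

Then $m=\Psi^2+e$. Equation (1) becomes the equation of Lemma 2 with $U=2n(r)+e(r)$. By Lemmas 1 and 3, equations (3) are equivalent to

$$n=g\hat\rho[W],\qquad e=(1+gK)^{-1}\big[(\kappa-gK)\Psi^2+g\mathcal R[W]\big].\tag{17}$$

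Let $\mathcal B$ be the set of continuous pairs $(n,e)$ of this form, with real profiles and $\|n\|_\infty+\|e\|_\infty\le c_1\delta$. For small $c_1$, Lemma 2 applies on $\mathcal B$, and we set $\Psi=\Psi_U$. Then $W$ and $\Psi^2\in C^1$ are Lipschitz functions of $(n,e)$, and $H=H_\kappa$ at $(n,e)=0$. By (16) we may fix $c_1$ so that on $\mathcal B$

$$\|H-H_\kappa\|\le C(\|n\|_\infty+\|e\|_\infty)\le\tfrac12|\Gamma(\kappa)|.\tag{18}$$

*Every dilute stable vortex solution lies in $\mathcal B$.* For such a solution, (1) and (11) give $\|\Psi\|_{C^1}\le C$, and also $\|W\|\le C$. Lemma 1(b) requires no gap. Together with Lemma 3 and (17), it gives

$$\|n\|_\infty+\|e\|_\infty\le C(\epsilon+\|n\|_\infty)\le C(\sqrt g+c_*\delta).$$

This is at most $c_1\delta$ if $c_*$ is small and $C_*$ is large. The uniqueness in Lemma 2 then forces $\Psi=\Psi_U$.

If $\kappa<\kappa_c$, (18) shows that $H$ has a negative eigenvalue. This contradicts stability and proves (a).

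*Contraction.* Let $\kappa>\kappa_c$. By (16) and (18), $H\ge c\delta$ throughout $\mathcal B$.

The right-hand sides of (17) are continuous and have the required form. This is because $H$ is invariant under three operations: translation along $z$, rotation combined with the vortex phase, and $\theta\to-\theta$ combined with complex conjugation.

By Lemmas 1(a), 2 and 3, the map defined by (17) has size at most $C(\epsilon+g/\delta)=C\eta$. Its Lipschitz constant is at most $C(\epsilon+g/\delta^2)$. For large $C_*$ these two bounds are below $c_1\delta$ and $\frac12$, respectively. So the map has exactly one fixed point in $\mathcal B$.

This fixed point is a stable vortex solution with $\|n\|_\infty+\|e\|_\infty\le C\eta$ and $\|\rho\|_\infty\le C/\delta$. Lemma 2 and (18) give the stated estimates. The solution is dilute, because $1+2\kappa+C\eta\le M$ and $Cg/\delta\le c_*\delta$ for large $C_*$.

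Finally,

$$(1-C\eta/\delta)H_\kappa\le H\le(1+C\eta/\delta)H_\kappa.$$

The numbers $1/E_q$ are the positive min-max values of $\langle y,\sigma y\rangle/\langle y,Hy\rangle$ in each sector. This gives the comparison of the spectra. ∎

### 4.3 Wide Vessel

*Proof of Theorem 1(b).* Now $w=1$. Since $A_1f=0$ and $f>0$, we have $A_l\ge0$ for $|l|\ge1$. By (12), only the two equivalent sectors $q_\theta=\pm1$ can be negative. It is enough to study $Q$ on real functions.

*The profile.* From $(r^3(f/r)')'=r^2(f^2-1)f<0$ we get $P_1=f/r-f'>0$.

Let $d=\min(r_0,R-r_0)$ be large. The function $(1-C/d^2)^{1/2}\cos^2(\pi(r-r_0)/d)$, supported on $|r-r_0|\le d/2$, is a subsolution. Hence $1-f(r_0)^2\le C/d^2$. The GP equation on a unit interval then gives, with $d=\min(r,R-r)\ge2$,

$$1-f^2+|f'|+|f''|\le C/d^2.\tag{19}$$

By (13), $f(r_m)\to1$ and $r_m\to\infty$ as $R\to\infty$.

*Lower bound.* Take $\alpha=1+r^2/R^2$ in (14). Since $\alpha^2/r^2\ge4/R^2$, the first term is at most $-8f(r_m)^2/R^2$. The second term is

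$$\frac8{R^4}\int_0^R\big(f^2+r^2(f'_+)^2\big)r\,dr=\frac{4+o(1)}{R^2},$$

by (19) and $rf'_+\le1$. The same bounds give $2\int f^2\alpha^2|Y|^2r\,dr\le4\ln R+C$. Therefore $\kappa_cR^2\ln R\ge1-o(1)$.

*Upper bound.* Put $r_1=R-R^{4/5}$, $\nu=R^{-8/5}$ and $h=f'/f$. By (19), $h$ and $h'$ are $O(\nu)$ at $r_1$. Also by (19), together with $r_m\to\infty$, we have $P_2>0$ on $(0,r_1]$. Uniformly on $I=[\ln R,r_1]$,

$$f=1+o(1),\qquad P_i=(1+o(1))/r.$$

Substitute $(u,v)=(\alpha_1P_1,\alpha_2P_2)$ for $r<r_1$ and $(u,v)=(fa,fb)$ for $r>r_1$. Integration by parts gives

$$\begin{aligned}Q={}&\int_0^{r_1}\big[P_1^2\alpha_1'^2+P_2^2\alpha_2'^2+f^2P_1P_2(\alpha_1-\alpha_2)^2\big]r\,dr\\&+\int_{r_1}^Rf^2\Big[a'^2+b'^2+\frac{3a^2-b^2}{r^2}+f^2(a-b)^2\Big]r\,dr\\&-\left[\frac{1+r^2h'}{1-rh}u^2+\frac{1-r^2h'}{1+rh}v^2\right]_{r=r_1}.\end{aligned}\tag{20}$$

Put $t=a-b$. The bracket in the second line is at least $\frac12t'^2+(f^2-\frac3{2r^2})t^2$. By (10) and Lemma 2, $f\ge c$ on $[r_1,R-1]$, and $f$ is comparable to $R-r$ on $[R-2,R]$. Hardy's inequality near the wall therefore gives

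$$\int_{r_1}^Rf^2t^2r\,dr\le C\int_{r_1}^Rf^2(t'^2+f^2t^2)\,r\,dr.$$

For large $R$ this absorbs the negative term. The trace inequality on $[r_1,r_1+1]$ then bounds the second line of (20) below by $cR\,(u-v)^2$ at $r_1$.

The third line of (20) is at least

$$-(1+CR^3\nu^2)(u^2+v^2)-CR^2\nu\,|u-v|\,|u+v|.$$

We absorb the last product into $cR(u-v)^2$, at a further cost $CR^3\nu^2(u^2+v^2)$. Since $R^3\nu^2\to0$,

$$Q+2\kappa\int f^2(u^2+v^2)r\,dr\ge\sum_{i=1,2}\left[(1-o(1))\int_I(\alpha_i'^2+2\kappa\alpha_i^2)\frac{dr}r-(1+o(1))\frac{\alpha_i(r_1)^2}{r_1^2}\right].$$

For $0<\lambda<1$ and $r\in I$, the Schwarz inequality gives

$$\alpha_i(r_1)^2\le(1+\lambda^{-1})\,\alpha_i(r)^2+\frac{1+\lambda}2\,r_1^2\int_I\alpha_i'^2\frac{dr}r.$$

Average this over $I$ with the measure $dr/r$, whose total mass is $(1+o(1))\ln R$. The form is then nonnegative as soon as $2\kappa R^2\ln R\ge1+\lambda^{-1}+o(1)$. Letting $R\to\infty$ and then $\lambda\to1$ gives $\limsup\kappa_cR^2\ln R\le1$. ∎

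## 5. Conclusion and Discussions

The HFB vortex found numerically in [1] belongs to a family whose existence, uniqueness and leading behavior have been proved here in the dilute regime. The family ends at the threshold (5).

For $w=1$ and any fixed $\kappa>0$, one bound on $g$ suffices for all large $R$ and all $L\ge1$, and the spectrum stays above $c\kappa$. The Kelvin mode therefore remains gapped in the thermodynamic limit, unlike the mode found by Pitaevskii [18].

The theorems also identify the mechanism. To leading order, $\Delta=-\kappa\phi^2/(1+\kappa)$, and $\phi$ is the GP vortex for the reduced coupling $g/(1+\kappa)$. The Bogoliubov operator of that vortex is $H_B$, which always has a negative direction. HFB adds the term $2\kappa f^2$, because its diagonal self-energy retains the bare coupling. Thus the mismatch known for the uniform gas [9] accounts for the whole stabilization at this order, and the non-condensate density plays no part. By Theorem 1(a), a sufficiently large $\kappa$ stabilizes any given winding number in the same way. A positive HFB spectrum is therefore no evidence that a vortex is physically metastable.

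In PA the added term is absent. Lemma 2 gives $\|H-H_B\|\le Cg\|\rho\|_\infty$ for small $g\rho$. By (16), a PA vortex with $H\ge0$ must then have $g\|\rho\|_\infty\ge c\,\kappa_c(R)$, however $\rho$ is computed. In a fixed vessel, such a vortex cannot have a non-condensate fraction that tends uniformly to zero. This agrees with the filled cores found in [4, 5].

In the units of [1], $g=1$ and $E_c=200$. Formula (4) with a sharp step then gives $\kappa\approx0.36$, far above $1/(R^2\ln R)\approx0.002$ at $R=15$. It predicts $\Delta/\phi^2\approx-0.26$, close to the reported bulk value $\Delta\approx-0.3$. This comparison is only indicative, since our constants have not been evaluated and the proof does not certify $g=1$.

The theorems do not cover a sharp cutoff, the window $|\kappa-\kappa_c|<C_*\sqrt g$, positive temperature, or solutions outside the dilute class.
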